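# "Ord is measurable", level by level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gitman and Schlicht determined the theory of $V_\kappa$ in models of $\mathrm{ZFC}^-$ with a normal ultrafilter predicate $U$ on the largest cardinal $\kappa$. They asked for a version in which separation and collection are restricted to $\Sigma_n$-formulas. We prove such a version for every $n$, and we determine the whole $U$-free theory rather than only that of $V_\kappa$. The axioms say that the judge wins certain finite filter games. The game of length $\omega$ characterises the countable models that carry such a predicate. Longer games refine the baby measurable hierarchy to a strict hierarchy of length $\kappa^+$ at each level. This answers four questions of Gitman and Schlicht.

## 1. Introduction

### Theories

$\mathrm{ZFC}^-_I$ is $\mathrm{ZFC}^-$ together with "there is a largest cardinal $\kappa$, and it is inaccessible". An *$M$-ultrafilter* is a predicate $U$ that $(M,\in,U)$ believes to be a uniform normal ultrafilter on $\kappa$. It is *amenable* if $U\cap a\in M$ for all $a\in M$. For structures with $U$, both $\Sigma_n$ and $\prec_n$ refer to the language $\{\in,U\}$.

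- $T_0$ is $\mathrm{ZFC}^-_I$ plus "$U$ is an amenable uniform normal ultrafilter on $\kappa$".
- For $1\le n<\omega$, $T_n$ is $T_0$ plus $\Sigma_n$-separation and $\Sigma_n$-collection. Put $T_\omega=\bigcup_nT_n$.
- For $n<\omega$, $T_n^+$ is $T_n$ plus $\Sigma_{n+1}$-collection.

Foundation is the usual single axiom. In the notation of [GS], $T_\omega$ is $\mathrm{ZFC}^-_U$, and $T_n$ is $\mathrm{ZFC}^-_{U,n}$ for $n\geq1$.

### Previous results

Building on work of Bovykin and McKenzie on NFUM (see [GS, Theorem 1.1]), Gitman and Schlicht proved the following.

**Theorem** [GS, Theorem 9.1]. *The consequences of $T_\omega$ for $V_\kappa$ are axiomatised by ZFC plus, for each $n$, "there is an $n$-baby measurable $\nu$ with $V_\nu\prec_nV$".*

For $n\ge1$ they also ordered by consistency strength the $[n]$-, faintly $n$-, $(\alpha,n)$-, $n$-, reflective $(\alpha,n)$- and $[n+1]$-baby measurable cardinals. We recall these notions in Section 5. In [GS, Section 10] they ask:

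- **Q1.** Are the consequences of $T_n$ for $V_\kappa$ axiomatisable by large cardinal properties?
- **Q2** (Problem 10.1). Is every model of their scheme the $V_\kappa$ of a model of $T_\omega$?
- **Q3.** Can $(\kappa,n)$-baby measurable cardinals be used in their theorem?
- **Q4.** Is reflective $(\alpha,n)$-baby measurability characterised by their game of length $\kappa\cdot\alpha$?

I know of no later progress on these questions.

### Towers

Let $\kappa$ be inaccessible. A *$\kappa$-pair* is a pair $(M,U)$ in which $M\models\mathrm{ZFC}^-$ is transitive, has size $\kappa$, contains $V_\kappa$ and has largest cardinal $\kappa$, and $U$ is an $M$-ultrafilter. Amenability is not required.

For $n<\omega$, an *$n$-tower of length $\gamma<\kappa^+$* is a sequence $P$ of $\kappa$-pairs $P_\xi=(M_\xi,U_\xi)$, $\xi<\gamma$, such that
$$P{\restriction}\xi\in M_\xi\quad\text{and}\quad P_\zeta\prec_nP_\xi\qquad(\zeta<\xi<\gamma).$$
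For $n=\omega$ we allow only $\gamma\le\omega$, and the second requirement becomes $P_i\prec_iP_j$ for $i<j$.

In round $\xi<\gamma$ of the *$n$-tower game of length $\gamma$*, the challenger plays some $x_\xi\in H_{\kappa^+}$. The judge must extend her $n$-tower by a pair $P_\xi$ with $x_\xi\in M_\xi$. She wins if she survives all rounds. We regard strategies of the challenger as functions $H_{\kappa^+}\to H_{\kappa^+}$, applied to $P{\restriction}\xi$.

- $\kappa$ is *$(\gamma,n)$-stacked* if every $A\subseteq\kappa$ lies in the first model of an $n$-tower of length $\gamma$. By coding, the same then holds for every $A\in H_{\kappa^+}$.
- $\kappa$ is *strongly $(\gamma,n)$-stacked* if the challenger has no winning strategy in the game of length $\gamma$.

For finite $k$, let $J_{k,n}$ be the $\in$-sentence
$$\forall x_0\exists P_0\cdots\forall x_{k-1}\exists P_{k-1}\ \bigl(\langle P_i:i<k\rangle\text{ is an $n$-tower and }x_i\in M_i\text{ for all }i<k\bigr).$$
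Finite games are determined, so $\kappa$ is strongly $(k,n)$-stacked if and only if $H_{\kappa^+}\models J_{k,n}$.

The game of length $\omega$ can also be played *over* any, possibly ill-founded, $M\models\mathrm{ZFC}^-_I$. Moves are elements of $M$ and legality is evaluated in $M$. Rounds are indexed by the true $\omega$, and strategies are external.

### New results

**Theorem A.** *Let $0\le n\le\omega$.*

1. *A countable $M\models\mathrm{ZFC}^-_I$ has a predicate $U$ with $(M,U)\models T_n$ if and only if the judge has a winning strategy in the $n$-tower game of length $\omega$ over $M$.*
2. *The $\in$-sentences provable in $T_n$ are axiomatised by $\mathrm{ZFC}^-_I+\{J_{k,n}:k<\omega\}$.*
3. *The sentences $\varphi$ with $T_n\vdash\varphi^{V_\kappa}$ are axiomatised by*
$$S_n=\mathrm{ZFC}+\{\text{there is a strongly $(k,n)$-stacked $\nu$ with }V_\nu\prec_kV\ :\ k<\omega\}.$$
4. *For finite $n$, $T_n^+$ proves the same $\in$-sentences as $T_n$.*

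Part (3) answers Q1. Parts (1) and (2) go beyond [GS] even for $n=\omega$. Through Marek's bi-interpretation of $\mathrm{ZFC}^-_I$ with Kelley–Morse set theory plus class choice (see [GS, Section 9]), part (2) gives the entire second-order theory of $V_\kappa$.

**Theorem B.** *Let $0\le n\le\omega$.*

1. *A countable $\omega$-nonstandard model of ZFC is the $V_\kappa$ of a model of $T_n$ if and only if it is recursively saturated and satisfies $S_n$.*
2. *Every model of ZFC has an elementary submodel that is not the $V_\kappa$ of any model of $\mathrm{ZFC}^-_I$.*

So the answer to Q2 is negative, provided the scheme is consistent. Part (1) gives the exact answer for countable $\omega$-nonstandard models.

For $0<\gamma<\kappa^+$, fix a surjection $e_\gamma:\kappa\to\gamma$ and let $\gamma_\nu=\operatorname{otp}e_\gamma[\nu]$ be the associated canonical function.

**Theorem C.** *Let $1\le n<\omega$ and $2\le\gamma<\kappa^+$, and let $\alpha\le\kappa$ be infinite and regular.*

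1. *If $\kappa$ is strongly $(\gamma,n)$-stacked, then it is $(\gamma,n)$-stacked, and stationarily many $\nu<\kappa$ are $(\gamma_\nu,n)$-stacked.*
2. *If $\kappa$ is $(\gamma+1,n)$-stacked, then stationarily many $\nu<\kappa$ are strongly $(\gamma_\nu,n)$-stacked.*
3. *A $(2,n)$-stacked cardinal is $[n]$-baby measurable and a stationary limit of such cardinals.*
4. *An $[n+1]$-baby measurable $\kappa$ is $(\delta,n)$-stacked for all $\delta<\kappa^+$. Moreover, stationarily many $\nu<\kappa$ are strongly $(\delta,n)$-stacked for all $\delta<\nu^+$.*
5. *Faintly $n$-baby measurable is equivalent to $(\omega,n)$-stacked, and $n$-baby measurable is equivalent to $(\kappa,n)$-stacked.*
6. *$(\alpha,n)$-baby measurable is equivalent to strongly $(\alpha,n)$-stacked.*
7. *Strongly $(\kappa\cdot\alpha,n)$-stacked implies reflective $(\alpha,n)$-baby measurable, which implies $(\kappa\cdot\alpha,n)$-stacked.*

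*For $\alpha=\omega$, parts (6) and (7) refer to the faint versions.*

Thus $S_n$ is strictly stronger in consistency strength than the analogous scheme for $[n]$-baby measurable cardinals, or for $n$-tower games of any fixed finite length. It is strictly weaker than one faintly $n$-baby measurable cardinal. It therefore falls between two adjacent notions in the diagram of [GS].

Theorem C answers Q3 positively (Section 5). Theorem D in Section 6 answers Q4 negatively. Problems 10.2 and 10.3 of [GS] are not treated here.

### Sources of the methods

The games adapt those of Holy and Schlicht [HS], whose finite versions were studied by Nielsen and Welch [NW], and the reflective games of [GS]. Lemma 1 reformulates ideas from [GS, Lemmas 2.6 and 3.2–3.4]. Lemma 3 adapts the classical construction of stable ordinals in $L$; compare [GS, Lemmas 3.13–3.15].

Suzuki and Yokoyama [SY] use finite chains of $\beta$-submodels for an analogous purpose in second-order arithmetic. Theorem A(4) uses a standard overspill argument; McKenzie [M] proves related results for pure set theory. The argument for Theorem B(2) goes back to Montague and Vaught [MV].

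## 2. Ultrapowers and unions

Let $M\models\mathrm{ZFC}^-_I$ be arbitrary and let $U$ be an $M$-ultrafilter. Let $N=N(M,U)$ be the ultrapower of $V_\kappa^M$ formed with the functions $\kappa\to V_\kappa$ in $M$. Łoś's theorem holds, so $N\models\mathrm{ZFC}$. We never assume that $N$ is well-founded.

**Lemma 1.**

(a) *$M$ is canonically identified with a transitive part of $H_{\kappa^+}^N$, with $\kappa=[\mathrm{id}]$ and $V_\kappa^M=V_\kappa^N\prec N$. If $U$ is amenable, then $M=H_{\kappa^+}^N$.*

(b) *If $U$ is amenable, then every function $F:M\to M$ in $N$ is $\Sigma_1$-definable over $(M,U)$ with parameters.*

(c) *If $(M,U)$ and $(M',U')$ are $\kappa$-pairs with $M\subseteq M'$ and $U=U'\cap M$, then $[f]_U\mapsto[f]_{U'}$ is elementary and fixes $M$ pointwise.*

(d) *Suppose that a $\kappa$-pair $(M,U)$ contains $e_\gamma$ and a club $C\subseteq\kappa$, and that $N\models\psi(\kappa,\gamma)$. Then $V_\kappa\models\psi(\nu,\gamma_\nu)$ for some $\nu\in C$.*

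*Proof.* Given $x\in M$, choose in $M$ a transitive set $t$ with $x,\kappa\in t$ and a bijection $e:\kappa\to t$. For club many $\nu$ we have $x\in e[\nu]\prec t$. Let $\pi_\nu$ be the collapse of $e[\nu]$ and put $x_\nu=\pi_\nu(x)$. Different choices agree on a club, and $U$ contains the clubs of $M$. Hence $x\mapsto[\nu\mapsto x_\nu]$ is well defined. It preserves $=$ and $\in$ in both directions.

If $g(\nu)\in x_\nu$ for $U$-almost all $\nu$, then $g(\nu)=\pi_\nu(e(r(\nu)))$ for a regressive function $r$. By normality $r$ is almost everywhere constant. So the image of $M$ is transitive.

On a club we have $x_\nu\in H_{\nu^+}$, $\kappa_\nu=\nu$ and $(V_\kappa)_\nu=V_\nu$. If $x\in V_\kappa$, then also $x_\nu=x$ on a club. This gives the first sentence of (a).

Suppose that $U$ is amenable and $[g]\subseteq\kappa$ in $N$. Then
$$[g]=\{\xi<\kappa:\{\nu:\xi\in g(\nu)\}\in U\}\in M.$$
Every element of $H_{\kappa^+}^N$ is coded by a relation on $\kappa$ that is well-founded in $N$. This relation lies in $M$, is well-founded there, and has the same collapse in both models. This proves (a).

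For (b), let $F=[f]$. Then $F(x)=y$ if and only if there are $t,e,\langle\pi_\nu\rangle$ as above, with $x,y\in t$, and a set $B\in U$ such that $\langle x_\nu,y_\nu\rangle\in f(\nu)$ for all $\nu\in B$. This is $\Sigma_1$.

Parts (c) and (d) follow from Łoś's theorem and the description of the identification. ∎

The proof of (a) uses only $\Sigma_1$-separation and $\Sigma_1$-collection in $M$, and it yields $M=H_{\kappa^+}^N\models\mathrm{ZFC}^-$. So for $n\ge1$ it makes no difference whether the $U$-free schemes of $T_n$ are also restricted to $\Sigma_n$-formulas.

All stationarity claims below follow from (d), since $V_\kappa$ is correct about the relevant properties of $\nu<\kappa$. We also use that being a tower is $\Delta_1$ in the parameters $\kappa$ and $V_\kappa$.

**Lemma 2.**

(a) *Let $P$ be either an $n$-tower of limit length, or an external $\omega$-sequence whose finite initial segments are $n$-towers in some model of $\mathrm{ZFC}^-_I$. Let $(K,U)$ be its union. Then $P_i\prec_n(K,U)$, with $\prec_i$ in place of $\prec_n$ if $n=\omega$. If $K\models\mathrm{ZFC}^-_I$, then $(K,U)\models T_n$.*

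(b) *Let $1\le n<\omega$. Every pair of an $n$-tower, except possibly a last one, is amenable. If the length $\gamma$ is a limit, then the union is a ${<}\operatorname{cf}\gamma$-closed $\kappa$-pair satisfying $T_n$.*

*Proof.* (a) The first claim is the usual chain lemma. Clearly $U$ is a $K$-ultrafilter, and it is amenable because $U_i\in M_{i+1}$.

Suppose that $n\ge1$. Consider an instance of separation or collection from $T_n$, for a set $a$ and a formula $\psi$. Choose $i$ so that $M_i$ contains $a$ and the parameters and, if $n=\omega$, so that $i$ exceeds the complexity of $\psi$. For separation, the required set is $\{x\in a:P_i\models\psi(x)\}\in M_{i+1}$. For collection, $M_i\in K$ is a collecting set.

(b) For $a\in M_\xi$, the $\Sigma_1$-statement "$U\cap a$ exists" holds in $P_{\xi+1}$, hence in $P_\xi$. By Lemma 1(a,c), the models of the amenable pairs form a fully $\in$-elementary chain. So (a) applies to the union.

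A sequence in the union of length less than $\operatorname{cf}\gamma\le\kappa$ has its range in some $M_\xi$. It belongs to $M_{\xi+1}$, since that model contains $V_\kappa$ and a surjection $\kappa\to M_\xi$. ∎

## 3. Stable levels

We need $\Sigma_n$-elementary chains inside an arbitrary model of $T_n$, where we have neither $\Sigma_{n+1}$-collection nor well-foundedness. We build them inside a definable submodel that is closed under a prescribed function from the ultrapower.

**Lemma 3.** *Let $(M,U)\models T_n$ with $1\le n\le\omega$, and let $F:M\to M$ belong to $N$. There is a continuous increasing sequence $\langle W_\xi:\xi\in\mathrm{Ord}^M\rangle$, $\Sigma_1$-definable over $(M,U)$, with the following properties. Here $Q_\xi=(W_\xi,U\cap W_\xi)$ and $W=\bigcup_\xi W_\xi$.*

(i) *In $N$, $Q_\xi$ is a $\kappa$-pair and $W_\xi\prec(H_{\kappa^+},\in,F)$.*

(ii) *$\langle Q_\zeta:\zeta\le\xi\rangle\in W_{\xi+1}$.*

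(iii) *For each finite $m$ with $1\le m\le n$, $(M,U)$ satisfies that $Q_\xi\prec_m(W,U\cap W)$ for unboundedly many $\xi$.*

*We call such $\xi$ $m$-stable. This is a $\Pi_m$ property of $\xi$.*

*Proof.* In $N$ choose functions $G,E:H_{\kappa^+}\to H_{\kappa^+}$ as follows. The set $G(x)$ is a transitive elementary substructure of $(H_{\kappa^+},\in,F)$ of size $\kappa$ containing $x$ and $V_\kappa$. For $x\ne\emptyset$, $E(x)$ is a surjection $\kappa\to x$. Both functions are $\Sigma_1$ over $(M,U)$ by Lemma 1(b).

Work in $(M,U)$, where $\Sigma_1$-separation and $\Sigma_1$-collection give $\Sigma_1$-recursion. Put
$$W_0=G(\emptyset),\qquad W_{\xi+1}=G(\langle Q_\zeta:\zeta\le\xi\rangle),$$
and take unions at limits. Then (ii) holds. Each set-length initial segment of the sequence lies in $N$, where the elementary chain theorem gives (i).

We prove (iii) for all formulas of the model, including nonstandard ones. Satisfaction $\mathrm{Sat}_0$ for $\Delta_0$-formulas is $\Delta_1$: it can be evaluated in $(t,U\cap t)$ for any transitive $t$ containing the parameters. Let $a=\langle d,x\rangle$, where $d$ is a $\Delta_0$-formula and $x$ is a tuple of parameters. Let $R(a,y)$ be
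$$\forall y_2\in W\,\exists y_3\in W\cdots\ \mathrm{Sat}_0(d;x,y,y_2,\dots,y_m).$$
For $a$ not of this form, let $R(a,y)$ be false. Since $W$ is $\Sigma_1$, the relation $R$ is $\Pi_{m-1}$ if $m\ge2$. It is $\Delta_1$ if $m=1$. In both cases it is $\Delta_m$.

By the Tarski–Vaught argument, $\delta$ is $m$-stable if and only if
$$\forall a\in W_\delta\,\bigl(\exists y\in W\,R(a,y)\to\exists y\in W_\delta\,R(a,y)\bigr).\tag{$*$}$$
That argument is an external induction on the at most $m$ unbounded quantifiers, uniform in $d$. By $\Sigma_m$-collection, $(*)$ is $\Pi_m$.

For an ordinal $\xi$ and $\beta<\kappa$, let $g(\xi,\beta)$ be the least $\eta>\xi$ such that
$$\exists y\in W_\eta\ R\bigl(E(W_\xi)(\beta),y\bigr),$$
if there is one. By collection, $\Delta_m$ relations are closed under bounded quantification. So $g$ is a partial $\Sigma_m$ function.

Fix $\xi_0$. For $s\in\kappa^{<\omega}$, put $h(s)=\eta$ if there is a sequence $\langle\eta_i:i\le|s|\rangle$ with
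$$\eta_0=\xi_0,\qquad\eta_{i+1}=g(\eta_i,s(i))\ \text{ for }i<|s|,\qquad\eta_{|s|}=\eta.$$
Two such sequences cannot have a first point of difference. So $h$ is a partial function, and it is $\Sigma_m$ by collection. Its domain is a set by $\Sigma_m$-separation. Its range is then a set by collection and separation. Let $\delta=\sup\operatorname{ran}h$.

Each $W_\xi$ contains a trivially true instance $a$. So $\operatorname{ran}h$ has no maximum, and $\delta>\xi_0$ is a limit. Suppose that $a\in W_\delta$ and $\exists y\in W\,R(a,y)$. Then $a=E(W_{h(s)})(\beta)$ for some $s$ and $\beta$. Hence $h(s^\frown\beta)$ is defined, and $W_{h(s^\frown\beta)}\subseteq W_\delta$ contains a witness. This proves $(*)$. ∎

**Corollary 4.** *Let $(M,U)\models T_n$ with $0\le n\le\omega$, and let $F:M\to M$ belong to $N$. There is an external sequence $\langle P_i:i<\omega\rangle$ whose finite initial segments are $n$-towers in $M$, such that $N\models M_i\prec(H_{\kappa^+},\in,F)$ for each $i$.*

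*Proof.* For $n\ge1$, take $P_i=Q_{\xi_i}$, where the $\xi_i$ are increasing and $\xi_i$ is $\min(n,i+1)$-stable. For $n=0$, let $M_i=G(P{\restriction}i)$ with $G$ as above, and let $U_i=U\cap M_i$. ∎

## 4. Proofs of Theorems A and B

Corollary 4 defeats every strategy of the challenger that belongs to $N$. The next step turns this into one strategy that defeats all external opponents.

**Proposition 5.** *If $(M,U)\models T_n$, then the judge has a winning strategy in the $n$-tower game of length $\omega$ over $M$.*

*Proof.* Work in $N$, and call the finite $n$-towers *positions*. Define a decreasing sequence of sets $D_\beta$ of positions by recursion:

> $p\in D_\beta$ if and only if, for every $\beta'<\beta$ and every $x\in H_{\kappa^+}$, there is a legal answer $Q$ to $x$ at $p$ with $p^\frown Q\in D_{\beta'}$.

Let $\rho(p)$ be the least $\beta$ with $p\notin D_\beta$, or $\infty$ if there is none. Choose $\sigma\in N$ such that, whenever $\rho(p)<\infty$, every legal answer $Q$ to $\sigma(p)$ satisfies $\rho(p^\frown Q)<\rho(p)$.

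Now argue externally, recalling that $M=H_{\kappa^+}^N$. Suppose first that $\rho(\emptyset)=\infty$. The sets $D_\beta$ stabilise in $N$, so the judge can keep $\rho=\infty$ forever.

Otherwise apply Corollary 4 with $F=\sigma$. Since $\sigma(P{\restriction}i)\in M_i$, the resulting sequence is a play against $\sigma$. Hence the values $\beta_i=\rho(P{\restriction}i)$ form an infinite descending sequence of ordinals of $N$.

The judge uses this one sequence against every opponent. She maintains $\rho(p)>\beta_{i+1}$ for her position $p$ of length $i$. This holds at the start, since $\rho(\emptyset)=\beta_0$. If it holds for $p$, then $p\in D_{\beta_{i+1}}$. So every move $x$ has a legal answer $Q$ with $p^\frown Q\in D_{\beta_{i+2}}$, that is, with $\rho(p^\frown Q)>\beta_{i+2}$. ∎

### Proof of Theorem A

**(1)** One direction is Proposition 5. Conversely, let the challenger enumerate $M$ while the judge follows a winning strategy. The union of her moves has universe $M$, and it satisfies $T_n$ by Lemma 2(a).

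**(2)** By Proposition 5, $T_n$ proves every $J_{k,n}$. For the converse, every consistent countable theory has a countable recursively saturated model. So it suffices to expand such a model $M$ of $\mathrm{ZFC}^-_I+\{J_{k,n}:k<\omega\}$ to a model of $T_n$.

Let $\theta_k(p)$ say that $p$ is a position from which the judge can survive $k$ more rounds. Call $p$ *safe* if $M\models\theta_k(p)$ for every standard $k$. The empty position is safe. If $p$ is safe and $x\in M$, then the recursive type
$$\{Q\text{ is a legal answer to }x\text{ at }p\}\cup\{\theta_k(p^\frown Q):k<\omega\}$$
is finitely satisfiable, hence realised. The judge wins by staying safe, and (1) applies.

**(3)** Let $(M,U)\models T_n$. By (2) and Lemma 1(a), $\kappa$ witnesses in $N$ every large cardinal axiom of $S_n$. Since $V_\kappa^M\prec N$, we get $V_\kappa^M\models S_n$.

Conversely, suppose that $T_n\vdash\varphi^{V_\kappa}$. By (2), $\mathrm{ZFC}^-_I+J_{k,n}\vdash\varphi^{V_\kappa}$ for all large $k$. Fix such a $k$ for which $\varphi$ is $\Sigma_k$. Working in $S_n$, take a strongly $(k,n)$-stacked $\nu$ with $V_\nu\prec_kV$. Then $H_{\nu^+}\models\mathrm{ZFC}^-_I+J_{k,n}$. So $V_\nu\models\varphi$, and $\varphi$ holds.

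**(4)** Let $\varphi$ be an $\in$-sentence and let $(M,U)\models T_n+\varphi$. By Corollary 4, $M$ contains $n$-towers of every standard finite length whose models form an $\in$-elementary chain of models of $\varphi$. By compactness, some $M^*\models\mathrm{ZFC}^-_I$ contains such a tower $\langle P_i:i\le c\rangle$ with $c$ a nonstandard integer.

Let $(K,U^*)$ be the union of the $P_i$ with $i$ standard. The elementary chain theorem gives $K\models\mathrm{ZFC}^-_I+\varphi$, so $(K,U^*)\models T_n$ by Lemma 2(a). Also $(K,U^*)\prec_nP_c$, because each standard $P_i$ is $\Sigma_n$-elementary in both.

It remains to verify $\Pi_n$-collection, which is equivalent to $\Sigma_{n+1}$-collection. Suppose that $(K,U^*)\models\forall x\in a\,\exists y\,\psi(x,y)$, where $\psi$ is $\Pi_n$. For every nonstandard $i\le c$,
$$M^*\models\forall x\in a\,\exists y\in M_i\ \bigl(P_c\models\psi(x,y)\bigr).$$
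The least $i$ with this property exists in $M^*$, and it must be standard. Then $M_i\in K$ is a collecting set. So $T_n^++\varphi$ is consistent. ∎

### Proof of Theorem B

**(1)** Suppose that $\mathcal V=V_\kappa^M$ with $(M,U)\models T_n$. Then $\mathcal V\models S_n$. Also, $\mathcal V$ is a set in the $\omega$-nonstandard model $N$, which has its satisfaction relation. A finitely satisfiable recursive type is therefore realised, by overspill on the length of its initial segments.

For the converse we use resplendence [BS; K, Chapter 15]: a countable recursively saturated structure in a finite language expands to a model of any recursive theory, in finitely many additional symbols, that is consistent with its complete theory.

Let $\mathcal V\models S_n$ be countable and recursively saturated. By A(3) and compactness, $T_n+\{\varphi^{V_\kappa}:\mathcal V\models\varphi\}$ has a countable model. Hence $\mathrm{Th}(\mathcal V)$ is consistent with the following recursive theory in new symbols $\in',U,f$: "$\in'$ and $U$ make the domain a model of $T_n$, and $f$ is an isomorphism from the $\in$-structure onto the $V_\kappa$ of that model". Apply resplendence.

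**(2)** Given $\mathcal V\models\mathrm{ZFC}$, let $\mathcal V'$ be the union of the $V_\beta^{\mathcal V}$ for $\beta$ definable without parameters. If $\beta$ is definable, then so is the least $\beta'>\beta$ with $V_{\beta'}\prec_kV$. Hence $\mathcal V'\prec\mathcal V$, and the definable ordinals are cofinal in $\mathcal V'$.

If $\mathcal V'=V_\kappa^M$ with $M\models\mathrm{ZFC}^-_I$, then $M$ has some $\beta<\kappa$ with $V_\beta\prec V_\kappa$. This $\beta$ bounds the definable ordinals of $\mathcal V'$, a contradiction. ∎

## 5. The hierarchy

Fix $1\le n<\omega$. We recall the definitions from [GS, Section 4]. As noted there, we may assume that $\kappa$ is the largest cardinal of the transitive models involved. A *$\kappa$-model* is a transitive, ${<}\kappa$-closed model of $\mathrm{ZFC}^-$ of size $\kappa$ that contains $V_\kappa$.

- $\kappa$ is *faintly $n$-baby measurable* if every $A\subseteq\kappa$ lies in a $\kappa$-pair satisfying $T_n$. It is *$n$-baby measurable* if the model can be taken to be a $\kappa$-model.
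- *$[n]$-baby measurable* is defined like $n$-baby measurable, but with $\mathrm{KP}_n$, that is, $\Delta_0$-separation and $\Sigma_n$-collection. By [GS, Lemma 5.1], dropping ${<}\kappa$-closure gives the same notion. By [GS, Lemma 3.6], $\mathrm{KP}_{n+1}$ implies $\Sigma_n$-separation.
- $\kappa$ is *$(\alpha,n)$-baby measurable* if the following holds for all $A\subseteq\kappa$ and arbitrarily large $\theta$. There are a ${<}\alpha$-closed $X\prec H_\theta$ of size $\kappa$ satisfying $\mathrm{ZFC}^-$, with $V_\kappa\cup\{V_\kappa,A\}\subseteq X$, and an $X$-ultrafilter $U$ with well-founded ultrapower, such that $(X\cap H_{\kappa^+},U)\models T_n$.
- It is *reflective* $(\alpha,n)$-baby measurable if, in addition, every $B\subseteq\kappa$ in $X$ lies in a $\kappa$-model $\bar M\in X$ such that $(\bar M,U\cap\bar M)$ satisfies $T_n$ and is $\Sigma_n$-elementary in $(X\cap H_{\kappa^+},U)$.

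The *faint* versions of the last two notions drop well-foundedness, which is automatic for $\alpha>\omega$.

**Lemma 6.** *Let $\alpha\le\kappa$ be regular and uncountable. Let $(M,U)\models T_n$ be a ${<}\alpha$-closed $\kappa$-pair, and let $\sigma:M\to M$ be any function. There is an $n$-tower $P$ of length $\alpha$ with $P_\xi\in M$, $P_\xi\prec_n(M,U)$ and $\sigma(P{\restriction}\xi)\in M_\xi$ for all $\xi<\alpha$.*

*Proof.* Given $x\in M$, choose transitive sets $X_0\in X_1\in\cdots$ in $M$, each $\in$-elementary in $M$, with $x,V_\kappa\in X_0$. Arrange that $X_{i+1}$ contains witnesses for all $\Sigma_n$-statements true in $(M,U)$ with parameters in $X_i$.

This is possible for the following reasons. For each formula, separation and collection give a set of witnesses. Countable closure combines these sets. Lemma 1(a) puts the result into a transitive elementary submodel belonging to $M$.

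By countable closure $Y=\bigcup_iX_i\in M$, and $(Y,U\cap Y)\prec_n(M,U)$. Now build $P$ recursively, taking $x=\langle P{\restriction}\xi,\sigma(P{\restriction}\xi)\rangle$ at stage $\xi$. Closure ensures that $P{\restriction}\xi\in M$. ∎

**Lemma 7.** *If $P_0\prec_nP_1$ are $\kappa$-pairs and $P_0\in M_1$, then $P_0\models\mathrm{KP}_n$.*

*Proof.* The pair $P_0$ is amenable, as in Lemma 2(b), so it satisfies $\Delta_0$-separation. Suppose that $P_0\models\forall x\in a\,\exists y\,\psi(x,y)$, where $\psi$ is $\Pi_{n-1}$. Choice in $M_1$ gives a function $f$ on $a$ with $P_0\models\psi(x,f(x))$ for all $x\in a$. Thus
$$P_1\models\exists f\,\bigl(f\text{ is a function on }a\ \wedge\ \forall\langle x,y\rangle\in f\ \psi(x,y)\bigr).$$
This statement is $\Sigma_n$ without any use of collection. So it holds in $P_0$. ∎

### Proof of Theorem C

For a tower $P$, write $N_\xi=N(P_\xi)$. In (1)–(4) we put a given club, and $e_\gamma$ where relevant, into the first model. By Lemma 1(d) it then suffices to verify the desired property of $\kappa$ in the ultrapower.

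**(1)** The challenger may open with any $A\subseteq\kappa$, so $\kappa$ is $(\gamma,n)$-stacked.

Now let him open with the club and $e_\gamma$. After the answer $P_0$, let him play a set containing, for each $A\subseteq\kappa$ in $M_0$, an $n$-tower of length $\gamma$ with $A$ in its first model. The judge wins some play against this strategy. The existence of such a tower for $A$ is a $\Sigma_1$-statement true in $M_1$, hence in $M_0=H_{\kappa^+}^{N_0}$. So $\kappa$ is $(\gamma,n)$-stacked in $N_0$.

**(2)** Let $P$ have length $\gamma+1$. Suppose that $\sigma$ is a winning strategy for the challenger in the game of length $\gamma$ in $N_0$. Let $\sigma_\xi$ be its image in $N_\xi$ under the map of Lemma 1(c).

For $\xi<\gamma$ the pair $P_\xi$ is amenable, so $\sigma_\xi(P{\restriction}\xi)\in M_\xi$. The map $N_\xi\to N_\gamma$ fixes $M_\xi$ pointwise. Therefore
$$\sigma_\gamma(P{\restriction}\xi)=\sigma_\xi(P{\restriction}\xi)\in M_\xi.$$
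Thus $P{\restriction}\gamma\in M_\gamma\subseteq N_\gamma$ defeats $\sigma_\gamma$, contradicting elementarity.

**(3)** Lemma 7 gives the first claim. For $A\in M_0$, the statement "$A$ lies in a $\kappa$-pair satisfying $\mathrm{KP}_n$" is $\Sigma_1$ and true in $M_1$. So it is true in $M_0$, and $\kappa$ is $[n]$-baby measurable in $N_0$.

**(4)** Let $(M,U)$ be a $\kappa$-pair satisfying $\mathrm{KP}_{n+1}$, hence $T_n^+$. Apply Lemma 3 to any $F:M\to M$ in $N$, and let $\langle\eta_i:i<\mu\rangle$ enumerate the $n$-stable ordinals.

We claim that $\mu=\mathrm{Ord}^M$. By separation, for each $i<\mu$ the model $M$ contains an increasing function on $i+1$ with $n$-stable values. This is a $\Pi_n$ condition on the function, and the value of any such function at $i$ is at least $\eta_i$. If $\mu\in M$, then $\Sigma_{n+1}$-collection would bound the $\eta_i$, contrary to Lemma 3(iii).

Put $P_i=Q_{\eta_{i+1}}$. An ordinal $\zeta\le\eta_i$ is $n$-stable exactly when $Q_\zeta\prec_nQ_{\eta_i}$. So $P{\restriction}i$ can be computed from $\langle Q_\zeta:\zeta\le\eta_i\rangle$, and it lies in $W_{\eta_i+1}\subseteq W_{\eta_{i+1}}$. Hence, for every ordinal $\delta\in M$, $P{\restriction}\delta\in M$ is an $n$-tower whose models are closed under $F$.

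Any given $A\subseteq\kappa$ and $\delta<\kappa^+$ can be put into $M$. Taking $F$ constant with value $A$ shows that $\kappa$ is $(\delta,n)$-stacked. Taking $F$ to be a strategy of the challenger shows that, in $N$, $\kappa$ is strongly $(\delta,n)$-stacked for all $\delta<\kappa^+$.

**(5)** Lemma 2(b) turns towers into the required models. For the converses, apply Corollary 4 and Lemma 6, respectively, to the constant function with value $A$.

**(6) and (7): from games to models.** Let $\delta$ be $\alpha$ or $\kappa\cdot\alpha$, and suppose that $\kappa$ is strongly $(\delta,n)$-stacked. Fix $A\subseteq\kappa$ and a large regular $\theta$.

Let the challenger build an increasing chain of ${<}\kappa$-closed $X_\xi\prec H_\theta$ of size $\kappa$, with $V_\kappa\cup\{V_\kappa,A,P{\restriction}\xi\}\subseteq X_\xi$, and play $X_\xi\cap H_{\kappa^+}$. Take a play won by the judge. Then $X=\bigcup_\xi X_\xi$ is ${<}\alpha$-closed and $X\cap H_{\kappa^+}=\bigcup_\xi M_\xi$. By Lemma 2(b), $X$ and $\bigcup_\xi U_\xi$ witness $(\alpha,n)$-baby measurability, in the faint sense if $\alpha=\omega$.

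If $\delta=\kappa\cdot\alpha$, consider the unions of $P{\restriction}(\kappa\cdot(i+1))$ for $i<\alpha$. They belong to $X$, are $\kappa$-models of $T_n$, and are $\Sigma_n$-elementary in the whole union, which they exhaust. This gives the reflective property.

**(6): the converse.** Suppose that $\kappa$ is $(\alpha,n)$-baby measurable and that the challenger has a winning strategy. Take witnesses $X,U$ with $\theta$ large. By elementarity $X$ contains a winning strategy $\sigma$, so $M=X\cap H_{\kappa^+}$ is closed under $\sigma$. If $\alpha>\omega$, Lemma 6 gives a play that defeats $\sigma$. If $\alpha=\omega$, Proposition 5 does.

**(7): the second implication.** Take reflective witnesses $X,U$ for $A$, and put $M=X\cap H_{\kappa^+}$. By coding, each $x\in M$ lies in some $\bar M$ as in the definition. By $\Sigma_1$-elementarity, $\kappa$ is the largest cardinal of $\bar M$.

Apply Lemma 6 inside $N(M,U)$ to $(\bar M,U\cap\bar M)$. It gives an $n$-tower of length $\kappa$ that belongs to $M$, has $x$ in its first model, and consists of $\Sigma_n$-elementary substructures of $(M,U)$.

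Concatenate $\alpha$ such towers. Start with $x=A$, and afterwards take for $x$ the concatenation built so far, which lies in $M$ by ${<}\alpha$-closure. The result is an $n$-tower of length $\kappa\cdot\alpha$. ∎

### Answer to Q3

An $(n+1)$-baby measurable $\kappa$ is $[n+1]$-baby measurable. By C(4) and C(6), there is a $(\nu,n)$-baby measurable $\nu<\kappa$ with $V_\nu\prec V_\kappa$. Conversely, a $(\nu,n)$-baby measurable $\nu$ is $n$-baby measurable. So the two schemes are equivalent over ZFC.

## 6. Long games

We recall the game $\mathsf G^{\theta,n}_\gamma(\nu)$ of [GS, Definition 6.1], now with any limit length $\gamma<\nu^+$. The challenger plays a chain of ${<}\nu$-closed $X_\xi\prec H_\theta$ of size $\nu$. Each includes $V_\nu\cup\{V_\nu\}$ and contains the judge's previous moves. The judge answers with a $\nu$-model $K_\xi\supseteq X_\xi\cap\mathcal P(\nu)$ and a $K_\xi$-ultrafilter extending her earlier ones.

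Let $X=\bigcup_\xi X_\xi$ and let $U$ be the union of her ultrafilters. Then $X\cap H_{\nu^+}=\bigcup_\xi K_\xi$. She wins if she survives, the ultrapower of $X$ by $U$ is well-founded, and $(X\cap H_{\nu^+},U)\models T_n$.

**Theorem D.** *Let $1\le n<\omega$ and let $\kappa$ be $(\kappa+1,n)$-stacked. For stationarily many inaccessible $\nu<\kappa$, the challenger has no winning strategy in $\mathsf G^{\theta,n}_\gamma(\nu)$ for any limit $\gamma<\nu^+$ and any regular $\theta>\nu$. The least such $\nu$ is not even faintly reflective $(\omega,n)$-baby measurable.*

So the characterisation proposed in Q4 fails at this $\nu$ for every $\alpha$. No other limit length below $\nu^+$ repairs it.

*Proof.* Consider the following property of an inaccessible $\nu$.

> $(\dagger)_\nu$: For every limit $\gamma<\nu^+$ and every $\sigma:H_{\nu^+}\to H_{\nu^+}$, there is a $0$-tower $R$ of length $\gamma$ such that its models $K_\xi$ are $\nu$-models, $\sigma(R{\restriction}\xi)\in K_\xi$ for all $\xi<\gamma$, and its union satisfies $T_n$ and has a countably complete ultrafilter.

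Here countably complete means that any countably many members have nonempty intersection. This makes the ultrapower well-founded. Given a strategy $\tau$ for the challenger, apply $(\dagger)_\nu$ to $\sigma(r)=\tau(r)\cap\mathcal P(\nu)$. The resulting tower defeats $\tau$.

Let $\langle P_i:i\le\kappa\rangle$ be an $n$-tower. By Lemma 1(d), it suffices to prove $(\dagger)_\kappa$ in $N_0$. Suppose that $(\gamma,\sigma)$ is a counterexample there. In $N_0$ choose:

- a continuous increasing sequence $\langle\delta_i:i<\lambda\rangle$ cofinal in $\gamma$, with $\delta_0=0$ and $\lambda=\operatorname{cf}\gamma\le\kappa$;
- a function $F:H_{\kappa^+}\to H_{\kappa^+}$ such that $F(\langle r,p\rangle)$ is a $\kappa$-model, elementary in $H_{\kappa^+}$, containing $r$, $p$ and $\sigma(r)$.

The sequence lies in $M_0$. Let $F_i$ and $\sigma_i$ be the images of $F$ and $\sigma$ in $N_i$. As in the proof of C(2), $F_\kappa{\restriction}M_i=F_i$ for $i<\kappa$.

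The model $N_\kappa$ contains $P{\restriction}\kappa$. Define there, by recursion on $\xi<\gamma$,
$$K_\xi=F_\kappa(\langle R{\restriction}\xi,P{\restriction}i\rangle),\qquad R_\xi=(K_\xi,U_i\cap K_\xi),\qquad\text{where }\delta_i\le\xi<\delta_{i+1}.$$

Fix $i<\lambda$. By Lemma 1(b), the same clauses with $F_i$ in place of $F_\kappa$ form a $\Sigma_1$-recursion of length $\delta_{i+1}$ over $P_i$. This structure is transitive and admissible by Lemma 7, so the recursion has a solution in $M_i$. By uniqueness in $N_\kappa$, that solution is $R{\restriction}\delta_{i+1}$.

Consequently $K_\xi\in M_i$ for $\xi<\delta_{i+1}$. So $R$ is a $0$-tower of $\kappa$-models with $\sigma_\kappa(R{\restriction}\xi)\in K_\xi$. Since also $P{\restriction}i\in K_{\delta_i}$, the union of $R$ equals the union of $P{\restriction}\lambda$. It satisfies $T_n$ by Lemma 2(b).

The ultrafilter $D$ of this union belongs to $M_\kappa$, has size $\kappa$ there, and is contained in $U_\kappa$. Since $V_\kappa\subseteq M_\kappa$, every $\omega$-sequence from $D$ lies in $M_\kappa$, so its intersection is in $U_\kappa$. Thus $D$ is countably complete. This shows that $(\gamma,\sigma_\kappa)$ is not a counterexample in $N_\kappa$, contradicting elementarity.

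Finally, a faintly reflective $(\omega,n)$-baby measurable $\nu$ is $(\nu\cdot\omega,n)$-stacked by C(7), hence $(\nu+1,n)$-stacked. By what we have just proved, it cannot be the least cardinal with the stated game property. ∎
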